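\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\barMg}{\overline{\mathcal{M}}_g}

\title{Coarse density in $\M_g$, one node at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dozier and Sapir proved that no proper algebraic subvariety of the moduli space $\M_g$ is coarsely dense, for either the Teichm\"uller or the Thurston metric. We give a short proof that uses no coordinates, length asymptotics or power series. By compactness, one can pass from a coarsely dense subvariety to its boundary $3g-3$ times in succession without reaching the empty set, and each passage lowers the dimension.
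\end{abstract}

\section{Introduction}

Fix $g\ge 2$, and let $d_T$ be the Teichm\"uller distance on the moduli space $\M_g$ of compact genus $g$ Riemann surfaces. A set $S\subset\M_g$ is called \emph{coarsely dense} if the function $d_T(S,\cdot)$ is bounded on $\M_g$. Subvarieties are taken to be Zariski closed, and may be reducible. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Dozier--Sapir \cite{DS}]
\label{thm:main}
The only algebraic subvariety of $\M_g$ that is coarsely dense for the Teichm\"uller metric is $\M_g$ itself.
\end{thm}

The one earlier proof we know of is that of \cite{DS}. It pinches $3g-3$ curves simultaneously, at widely separated rates, and converts their lengths into plumbing parameters by an asymptotic formula of Wolpert. It then expands a local equation of the subvariety in these parameters, and uses a lexicographic order and Cauchy estimates to show that one monomial outweighs the sum of the others.

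We instead pinch a single curve and pass to the limit before touching the next. There are then no rates to compare and no equation to examine. Plumbing coordinates, the asymptotic formula and the power series estimate all drop out. What takes their place is the elementary fact that the boundary of a variety has smaller dimension than the variety. The whole argument is in Section \ref{sec:proof}.

From \cite{DS} we keep the use of the Deligne--Mumford compactification and of Wolpert's distortion lemma, and our successive limits can be seen as a limiting form of their separated rates. The idea of reaching the deep strata of the compactification by going to infinity repeatedly appears in work of Farb--Masur \cite{FMas}, who recover those strata from rays, rays of rays, and so on. Bounding a dimension by descending through a stratification is a standard device in algebraic geometry, used for instance in Diaz's theorem on complete subvarieties of $\M_g$ \cite{Diaz}. We need no results from these last two papers.

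\paragraph{Strata and orbit closures.}
The applications to Teichm\"uller dynamics in \cite{DS} concern sets that need not be closed. They rest on the following form of the theorem.

\begin{cor}
\label{cor:constructible}
A constructible set $S\subset\M_g$ is coarsely dense iff its Zariski closure has dimension $3g-3$.
\end{cor}

\begin{proof}
The Zariski closure of a constructible set is also its classical closure, and a set is coarsely dense exactly when its classical closure is. Since $\M_g$ is irreducible of dimension $3g-3$, Theorem \ref{thm:main} gives the claim.
\end{proof}

By Chevalley's theorem, this covers the image in $\M_g$ of any stratum of abelian differentials. It also covers the image of any $\operatorname{GL}_2(\mathbb R)$-orbit closure, because these are algebraic by Eskin--Mirzakhani--Mohammadi \cite{EMM} and Filip \cite{Filip}.

\paragraph{The Thurston metric.}
Write $\ell_X(\alpha)$ for the length of the hyperbolic geodesic in the class of $\alpha$ on a marked surface $X$. The Thurston distance $d_{Th}(X,Y)$ is the least $K$ such that $\ell_Y\le e^K\ell_X$ on all closed curves \cite{Thurston}. On $\M_g$ one takes the infimum over markings. The order of $X$ and $Y$ matters, so there are two notions to consider.

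\begin{defn}
\label{def:Thurston}
A set $S\subset \M_g$ is \emph{forward} coarsely dense if $d_{Th}(S,\cdot)$ is bounded on $\M_g$, and \emph{backward} coarsely dense if $d_{Th}(\cdot,S)$ is.
\end{defn}

\begin{thm}[Dozier--Sapir \cite{DS}]
\label{thm:Thurston}
The only algebraic subvariety of $\M_g$ that is forward or backward coarsely dense is $\M_g$ itself.
\end{thm}

Our argument proves this as well, after one application of the Collar Lemma; see Section \ref{sec:Thurston}.

\section{Nodes and short geodesics}
\label{sec:background}

This section recalls the classical facts that we use. The space $\barMg$ of stable genus $g$ surfaces is an irreducible projective variety of dimension $3g-3$, in which $\M_g$ is Zariski open (\cite{DM}, \cite[Chapters XII and XIV]{ACG}). Limits and closures below refer to its classical topology, which is compact and metrizable.

For $0\le k\le 3g-3$, let $\Delta_k\subset\barMg$ be the set of surfaces with exactly $k$ nodes, so that $\Delta_0=\M_g$. Each $\Delta_k$ is nonempty and Zariski locally closed. Since one node can be opened while the others are kept,
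\begin{equation}
\label{eq:open}
\Delta_{k+1}\subset\overline{\Delta_k}.
\end{equation}

If $W\subset\barMg$ is nonempty and Zariski locally closed, then $\overline W$ equals the Zariski closure of $W$ \cite[Section I.10]{Mumford}. So $\overline W\setminus W$ is a Zariski closed set containing no irreducible component of $\overline W$, and
\begin{equation}
\label{eq:dim}
\dim\bigl(\overline W\setminus W\bigr)<\dim W.
\end{equation}
Here dimension means the largest complex dimension of a component.

\paragraph{Hyperbolic lengths near the boundary.}
From now on a \emph{curve} is an isotopy class of essential simple closed curves on a fixed genus $g$ surface. Two curves \emph{cross} if their geometric intersection number is positive. We use two inequalities for marked surfaces. Wolpert's lemma \cite[Lemma 12.5]{FMar} states that
\begin{equation}
\label{eq:wolpert}
\ell_Y(\alpha)\le e^{2d_T(X,Y)}\,\ell_X(\alpha)\quad\text{for every curve }\alpha.
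\end{equation}
The Collar Lemma \cite[Section 4.1]{Buser} gives
\begin{equation}
\label{eq:collar}
\sinh\bigl(\ell_X(\alpha)/2\bigr)\,\sinh\bigl(\ell_X(\beta)/2\bigr)\ge 1\quad\text{if $\alpha$ crosses $\beta$}.
\end{equation}

\begin{prop}[Convergence to a stable surface]
\label{prop:conv}
Suppose that $X_m\in\M_g$ converge to a point of $\Delta_k$. Then there are markings of the $X_m$, and a set $\Gamma$ of $k$ disjoint curves, such that:
\begin{enumerate}[label=(\alph*)]
\item $\ell_{X_m}(\alpha)\to0$ for each $\alpha\in\Gamma$;
\item there is $\delta>0$ with $\ell_{X_m}(\alpha)\ge\delta$ for all $m$ and all curves $\alpha\notin\Gamma$;
\item $\sup_m\ell_{X_m}(\beta)<\infty$ for each curve $\beta$ that crosses no member of $\Gamma$.
\end{enumerate}
\end{prop}

This is part of the usual description of the topology of $\barMg$, which goes back to Bers \cite{Bers} and Abikoff \cite{Abikoff}. To extract it from the literature, recall that $\barMg$ is homeomorphic to the quotient of augmented Teichm\"uller space by the mapping class group. That result is due to Harvey; see \cite{HK}, whose finer comparison of analytic structures we do not need. The quotient map is open, so the sequence has a convergent lift, and we take $\Gamma$ to be the set of curves collapsed in the limit. The lengths in a pants decomposition $P\supset\Gamma$ then converge, with limit zero exactly on $\Gamma$ \cite[Section 2]{Wolpert}. This gives (a). It gives (b) by \eqref{eq:collar}, because any curve outside $P$ crosses a member of $P$. Part (c), needed only for the Thurston metric, holds because the hyperbolic metrics converge on compact sets away from the nodes \cite[Theorem 6.1]{Mondello}.

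Let $N_\epsilon(X)$ be the number of simple closed geodesics on $X$ of length less than $\epsilon$. This number does not depend on a marking. By (a) and (b), if $X_m\in \M_g$ converge to a point of $\Delta_k$, then
\begin{equation}
\label{eq:count}
\lim_{m\to\infty}N_\epsilon(X_m)=k\quad\text{for every sufficiently small }\epsilon>0.
\end{equation}

\section{Proof of main theorem}

\subsection{Idea of proof}

Let $V$ be a coarsely dense subvariety.
\begin{enumerate}
\item Two convergent sequences that stay a bounded distance apart pinch the same number of curves.
\item Hence coarse density is handed down from $V$ to its limit set $V_1$ in $\Delta_1$, from $V_1$ to its limit set $V_2$ in $\Delta_2$, and so on. In particular, none of these sets is empty.
\item The dimension falls at each of the $3g-3$ stages, so $\dim V\ge 3g-3$.
\end{enumerate}
No metric on $\Delta_k$ is needed to make sense of the second step. We just take the closure of the relation $d_T<K$.

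\subsection{Proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly $\M_g$ is coarsely dense. Conversely, let $V$ be a subvariety with $d_T(V,\cdot)<K$ on $\M_g$. Let $R$ be the closure in $\barMg\times\barMg$ of
\[
\{(X,Y)\in\M_g\times\M_g : d_T(X,Y)<K\}.
\]

\medskip
\noindent\emph{Step 1. If $(X,Y)\in R$, then $X$ and $Y$ have the same number of nodes.}

Write $(X,Y)$ as a limit of pairs of smooth surfaces with $d_T(X_m,Y_m)<K$. By \eqref{eq:wolpert}, we have $N_\epsilon(X_m)\le N_{e^{2K}\epsilon}(Y_m)$ for all $\epsilon$. Take $\epsilon$ small and let $m\to\infty$. Then \eqref{eq:count} shows that $X$ has at most as many nodes as $Y$. The opposite inequality follows by symmetry.

\medskip
Now define
\[
V_0=V,\qquad V_{k+1}=\overline{V_k}\cap\Delta_{k+1}\quad(0\le k<3g-3).
\]

\noindent\emph{Step 2. For every $Y\in\Delta_k$ there is $X\in V_k$ with $(X,Y)\in R$.}

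For $k=0$ this is the hypothesis on $V$. Assume it for $k$, and let $Y\in\Delta_{k+1}$. By \eqref{eq:open} there are $Y_m\in\Delta_k$ converging to $Y$. Choose $X_m\in V_k$ with $(X_m,Y_m)\in R$. By compactness, a subsequence of the $X_m$ converges to some $X\in\overline{V_k}$. Since $R$ is closed, $(X,Y)\in R$. Step 1 now gives $X\in\Delta_{k+1}$, so $X\in V_{k+1}$.

\medskip
\noindent\emph{Step 3. $V=\M_g$.}

Each $V_k$ is nonempty by Step 2, and Zariski locally closed by induction on $k$. As $\Delta_k$ and $\Delta_{k+1}$ are disjoint, $V_{k+1}\subset\overline{V_k}\setminus V_k$. So \eqref{eq:dim} gives
\[
\dim V_0>\dim V_1>\dots>\dim V_{3g-3}\ge0.
\]
Thus $\dim V\ge 3g-3$. Since $\M_g$ is irreducible of this dimension, $V=\M_g$.
\end{proof}

\begin{rmk}
It matters that $V_{k+1}$ is cut from $\overline{V_k}$ and not from $\overline V$. Knowing that $\overline V$ meets every $\Delta_k$ would not suffice, since this already happens for a suitable finite union of algebraic curves.
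\end{rmk}

\section{Proof for the Thurston metric}
\label{sec:Thurston}

Properties of the metric entered the proof above only in Step 1. The next lemma is the counterpart of that step for $d_{Th}$.

\begin{lemma}
\label{lem:Thurston}
Let $X_m,Y_m\in\M_g$ converge to $X,Y\in\barMg$ respectively, with $d_{Th}(X_m,Y_m)<K$ for all $m$. Then $X$ and $Y$ have the same number of nodes.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Thurston} given Lemma \ref{lem:Thurston}]
Let $V$ be a subvariety with $d_{Th}(V,\cdot)<K$ on $\M_g$, or with $d_{Th}(\cdot,V)<K$ on $\M_g$. Define $R$ as before, using the condition $d_{Th}(X,Y)<K$ in the first case and $d_{Th}(Y,X)<K$ in the second. The conclusion of the lemma is symmetric in $X$ and $Y$, so it gives Step 1 in both cases. Steps 2 and 3 apply without change.
\end{proof}

As in \cite[Section 4]{DS}, we keep a curve from becoming short by controlling the length of a curve that crosses it. Here the control need not be quantitative.

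\begin{proof}[Proof of Lemma \ref{lem:Thurston}]
Suppose $X\in\Delta_k$. Take markings of the $X_m$ and a set $\Gamma$ as in Proposition \ref{prop:conv}, and mark the $Y_m$ so that $\ell_{Y_m}\le e^K\ell_{X_m}$. By (a), the lengths on $Y_m$ of the $k$ curves of $\Gamma$ tend to zero.

Extend $\Gamma$ to a pants decomposition $P$. For each $\alpha\in P\setminus\Gamma$, pick a curve that crosses $\alpha$ and no other member of $P$. Let $F$ be the finite set consisting of these curves and those of $P$. By (c), the members of $F$ have bounded length on $X_m$, and hence on $Y_m$.

Every curve $\alpha\notin\Gamma$ crosses a member of $F$. This holds by construction if $\alpha\in P$, and by maximality of $P$ otherwise. So \eqref{eq:collar} gives a positive lower bound for $\ell_{Y_m}(\alpha)$ that is independent of $m$ and of $\alpha\notin\Gamma$. Therefore $N_\epsilon(Y_m)\to k$ for all small $\epsilon$, and \eqref{eq:count} shows that $Y$ has $k$ nodes.
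\end{proof}

\end{document}
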